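# Extensions and K-theoretic ranges of graph C\*-algebras of real rank zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an extension of two real rank zero graph C\*-algebras is stably isomorphic to a graph C\*-algebra, with no restriction on the ideal lattices. We deduce an intrinsic characterization of graph C\*-algebras with finitely many ideals, and prove the extension conjecture of Eilers, Gabe, Katsura, Ruiz and Tomforde. We also determine the range of ordered reduced filtered K-theory for every finite ideal lattice, allowing any mixture of AF and purely infinite subquotients.

## 1. Introduction

Graphs are countable. C\*-algebras are separable, apart from multiplier and sequence algebras. We call a C\*-algebra **graphic** if it is stably isomorphic to a graph C\*-algebra.

### Previous results

Eilers, Katsura, Tomforde and West [EKTW, §6] found the range of the ordered six-term sequence for graph algebras with one nontrivial ideal, and for two related classes. They deduced a criterion for an extension of stable graph algebras to be a graph algebra [EKTW, Theorem 7.1]. It assumes that the ideal and the quotient are each simple or AF, and that the ideal is comparable with every other ideal. The best later results that I know of are the following.

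* **Extensions.** Bentmann [Be] characterized the real rank zero Cuntz–Krieger algebras and solved their extension problem. Unital AF graph algebras were characterized in [EKRT]. Eilers, Gabe, Katsura, Ruiz and Tomforde [EGKRT] settled extensions of two simple graph algebras up to isomorphism. They conjectured the Corollary below, and noted that they had no workable conjecture for general graph algebras with finitely many ideals.
* **Ranges.** Arklint, Bentmann and Katsura [ABK] found the range of reduced filtered K-theory for purely infinite graph algebras with finitely many ideals. Graph monoids have been characterized among finitely generated monoids [AP], and among monoids in which every element is properly infinite [ABCPV].

### New results

A **purely infinite point** of $A$ is a primitive ideal $\mathfrak p$ such that $A/\mathfrak p$ has a nonzero purely infinite simple ideal. Consider the following condition on $\mathfrak p$.

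> **(P)** Among the ideals of $A$ not contained in $\mathfrak p$ there is a smallest one, $J_{\mathfrak p}$, and $K_0(J_{\mathfrak p})^+=K_0(J_{\mathfrak p})$.

**Theorem A.** *Let $0\to I\to A\to B\to0$ be an extension in which $I$ and $B$ are graphic and have real rank zero. Then $A$ is graphic if and only if*

*(a) the exponential map $K_0(B)\to K_1(I)$ vanishes, and*

*(b) every purely infinite point of $A$ containing $I$ satisfies (P).*

This removes all the structural hypotheses of [EKTW, Theorem 7.1]. For infinite ideal lattices the existence of $J_{\mathfrak p}$ is a real restriction. It fails for $C(\mathbb N\cup\{\infty\})\otimes\mathcal O_2$, which is an extension of $\mathcal O_2$ by $c_0\otimes\mathcal O_2$.

Call an ideal $J$ **local** if it has a largest proper ideal $J^-$, possibly zero.

**Theorem B.** *A C\*-algebra $A$ with finitely many ideals is graphic if and only if*

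*(i) $A$ has real rank zero;*

*(ii) every simple subquotient is AF, or is a UCT Kirchberg algebra with free $K_1$;*

*(iii) $K_0(J)^+=K_0(J)$ for every local ideal $J$ with $J/J^-$ purely infinite.*

**Theorem C.** *A unital C\*-algebra with finitely many ideals is isomorphic to a graph algebra if and only if it has real rank zero and every simple subquotient is either stably isomorphic to $\mathbb C$, or a UCT Kirchberg algebra with $K_0$ finitely generated, $K_1$ free, and $\operatorname{rank}K_1\le\operatorname{rank}K_0$.*

**Corollary** (the conjecture in [EGKRT, §1]). *Let $C^*(E_1)$ and $C^*(E_3)$ be unital with finitely many ideals, and let*
$$0\to C^*(E_1)\otimes\mathbb K\to A\to C^*(E_3)\to0$$
*be a unital extension. Then $A$ is a graph algebra if and only if the exponential map vanishes.*

For the range theorem, write $V(A)$ for the Murray–von Neumann monoid. Write $\operatorname{Gr}(N)$ for the Grothendieck group of a monoid $N$, preordered by the image of $N$. Local order-ideals $N\supset N^-$ are defined as for ideals.

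If $A$ has real rank zero and finitely many ideals, let $\operatorname{Inv}(A)$ consist of $V(A)$ and the index maps
$$K_1(J/J^-)\longrightarrow K_0(J^-)=\operatorname{Gr}(V(J^-)),\qquad J\text{ local}.$$
The ordered reduced filtered K-theory can be read off from $\operatorname{Inv}(A)$. For a graph algebra with one nontrivial ideal, so can the ordered six-term sequence, since the $K_1$-groups are free. Thus the next theorem extends [EKTW, Theorem 6.3] and the range statement of [EKTW, Theorem 6.4] to all finite ideal lattices.

**Theorem D.** *Let $V$ be a commutative monoid with finitely many order-ideals. For each local order-ideal $N$, let $\delta_N:\Phi_N\to\operatorname{Gr}(N^-)$ be a homomorphism of abelian groups. These data are the invariant of a real rank zero graph algebra if and only if $V$ is a countable conical separative refinement monoid and, for every local $N$:*

*(1) $\Phi_N$ is countable and free, and $\Phi_N\to\operatorname{Gr}(N^-)\to\operatorname{Gr}(N)$ is exact;*

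*(2) either $\operatorname{Gr}(N)^+=\operatorname{Gr}(N)$, or else $\Phi_N=0$ and $N/N^-$ is the positive cone of a dimension group.*

*The algebra can be chosen unital exactly when, in addition, every local $N$ satisfies either $N/N^-\cong\mathbb N$, or the first alternative of (2) with $\operatorname{Gr}(N/N^-)$ finitely generated of rank at least $\operatorname{rank}\Phi_N$. The class of the unit can then be any order-unit of $V$.*

Theorems A and B concern stable isomorphism only, and we do not claim that $\operatorname{Inv}$ is a complete invariant.

### Method

Earlier permanence results identify the middle algebra by a classification theorem. We instead construct graph generators inside it. We lift a Cuntz–Krieger family from $B$ to a Toeplitz family in $A$. The main step, Lemma 4.2, perturbs such a lift until it acts on $I$ as a pure family, in the sense of the Wold decomposition. Its defect projections then supply the edges joining the graph of $B$ to the graph of $I$. Among purely infinite algebras, only the simple ones need to be classified.

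## 2. Preliminaries

Our convention is $s_e^*s_e=p_{r(e)}$ and $s_es_e^*\le p_{s(e)}$. A projection $p$ **dominates** $q$ if $q\precsim p$. A **component** of a graph is a class of mutually reachable vertices, with the edges between them. It is **cyclic** if it contains an edge.

**Graph algebras.** We use the following standard facts [Ra, DT, HS].

* Every graphic algebra is stably isomorphic to the algebra of a row-finite graph without sinks.
* A graph algebra has real rank zero exactly when the graph satisfies Condition (K). Otherwise it has a subquotient stably isomorphic to $C(\mathbb T)$.
* For row-finite graphs with (K), ideals correspond to saturated hereditary sets. Subquotients are stably isomorphic to the algebras of the corresponding subgraphs. A Cuntz–Krieger family with nonzero vertex projections generates a copy of the graph algebra.

AF algebras are graphic [Dr]. By the Kirchberg–Phillips theorem [Ph] and [EKTW, Propositions 3.3 and 3.6], we also have:

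**(S1)** A UCT Kirchberg algebra with free $K_1$ is stably isomorphic to $C^*(C)$ for an infinite, row-finite, strongly connected graph $C$ with at least two loops at each vertex.

**(S2)** If moreover $K_0$ is finitely generated and $\operatorname{rank}K_1\le\operatorname{rank}K_0$, one can instead take $C$ strongly connected with finitely many vertices and at least two loops at each, allowing infinite emitters.

**Real rank zero** [BP, AGOP]. An extension of real rank zero algebras has real rank zero exactly when its exponential map vanishes. Let $A$ have real rank zero, and let $\pi:A\to A/I$ be a quotient map. Then $V(A)$ is a conical refinement monoid whose order-ideals correspond to the ideals of $A$. Also $V(A/I)=V(A)/V(I)$ and $K_0(A)=\operatorname{Gr}(V(A))$.

Orthogonal sequences of projections lift to orthogonal sequences. For a projection $p$, the algebra $pIp$ has an approximate unit of projections $g$, and $(p-g)x\to0$ for $x\in I$. The phrase "large $g$" refers to this approximate unit. We often use:

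**(L)** If $p,p'$ are projections, a partial isometry in $\pi(pAp')$ lifts to one in $pAp'$. Hence finitely many partial isometries with orthogonal ranges under $\pi(p)$ lift to partial isometries with orthogonal ranges under $p$.

Indeed, lift the initial projection to $p''\le p'$, lift the element to $x\in pAp''$, and take the polar part of $x(p''-g)$ for large $g$.

**Separativity.** A monoid is separative if $a+c=b+c$ implies $a=b$ whenever $c\le na$ and $c\le nb$ for some $n$. In particular, its full elements (order-units) inject into its Grothendieck group.

For row-finite $E$, the monoid $V(C^*(E))$ is separative. It has generators $[p_v]$ and defining relations $[p_v]=\sum_{s(e)=v}[p_{r(e)}]$ at the non-sinks [AMP]. If $A$ has real rank zero and $V(I)$ and $V(A/I)$ are separative, then so is $V(A)$ [AGOP, §4].

**Lemma 2.1.** *In a graphic algebra of real rank zero, every purely infinite point satisfies (P).*

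*Proof.* We may take the algebra to be $C^*(E)$, with $E$ row-finite and satisfying (K). Write $H_L$ for the vertex set of an ideal $L$. Let $L/\mathfrak p$ be purely infinite and simple. It is not AF, so some $v\in H_L\setminus H_{\mathfrak p}$ lies on a cycle.

Suppose $L'\not\subseteq\mathfrak p$. Primeness gives $L\subseteq L'+\mathfrak p$, so $v$ lies in the saturation of $H_{L'}\cup H_{\mathfrak p}$. Saturating a hereditary set never adds a vertex on a cycle. Hence $v\in H_{L'}$.

Thus $J_{\mathfrak p}$ exists and is generated by $p_v$. By (K), $p_v$ is properly infinite, so $K_0(J_{\mathfrak p})^+=K_0(J_{\mathfrak p})$. ∎

**Lemma 2.2.** *Let $A$ have real rank zero, with $V(A)$ separative, and let $\mathfrak p$ satisfy (P). Then each projection $p\in J_{\mathfrak p}\setminus\mathfrak p$ dominates every projection $g\in J_{\mathfrak p}$.*

*Proof.* By minimality, $p$ is full in $J_{\mathfrak p}$. Choose a projection $z$ over $J_{\mathfrak p}$ with $K_0$-class $-[g]$. The full projections $p$ and $p\oplus g\oplus z$ have the same $K_0$-class, so they are equivalent. ∎

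## 3. Presentations and gluing

Let $F$ be a row-finite graph. An **$F$-system** in $A$ consists of projections $p_v$ and elements $s_e\in p_{s(e)}Ap_{r(e)}$ such that
$$s_e^*s_f=\delta_{e,f}\,p_{r(e)}\quad\text{whenever }s(e)=s(f).$$
It is **orthogonal** if the $p_v$ are mutually orthogonal. Any system can be made orthogonal in $A\otimes\mathbb K$, by using $p_v\otimes e_{v,v}$ and $s_e\otimes e_{s(e),r(e)}$.

Define the **gaps** $q_v$ and the projections $P_v^n$ by
$$q_v=p_v-\sum_{s(e)=v}s_es_e^*,\qquad P_v^n=\sum_{s(\mu)=v,\ |\mu|=n}s_\mu s_\mu^*.$$
The $P_v^n$ decrease with $n$, and
$$p_v-P_v^n=\sum_{s(\mu)=v,\ |\mu|<n}s_\mu q_{r(\mu)}s_\mu^*.\tag{3.1}$$

Given an ideal $I$, the system is **$I$-pure at $v$** if $P_v^nx\to0$ for all $x\in I$. By (3.1), this is equivalent to
$$p_vI=R_v:=\overline{\operatorname{span}}\{s_\mu q_{r(\mu)}x:\ s(\mu)=v,\ x\in I\}.\tag{3.2}$$
The system is **$I$-pure** if this holds at every vertex.

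Put
$$X(v,w)=\overline{\operatorname{span}}\{s_\mu s_\nu^*:\ s(\mu)=v,\ s(\nu)=w,\ r(\mu)=r(\nu)\}.$$
Then $X(v,w)^*=X(w,v)$ and $X(u,v)X(v,w)\subseteq X(u,w)$. The system is a **presentation** of $A$ if:

* $F$ satisfies (K), and $q_v=0$ at every non-sink;
* the $p_v$ are nonzero and generate $A$ as an ideal;
* $X(v,w)=p_vAp_w$ for all $v,w$.

An orthogonal presentation identifies $C^*(F)$ with a full hereditary subalgebra. So, by Brown's stabilization theorem, a stable algebra has a presentation exactly when it is graphic of real rank zero.

In a presented algebra, any projection $q$ can be written as a finite orthogonal sum
$$q=\sum_it_it_i^*,\qquad t_i^*t_i=p_{w_i},\tag{3.3}$$
because the vertex classes generate $V(A)$. In particular, any nonzero $q$ can be adjoined to a presentation as a new source, with edges carrying the $t_i$.

**Lemma 3.1 (gluing).** *Let $I$ be an ideal of $A$ with a presentation on a graph $E$. Let $F$ have no sinks. Suppose that an $I$-pure $F$-system in $A$ maps to a presentation of $A/I$. Then the two systems extend to a presentation of $A$. Its graph is $E\sqcup F$, together with finitely many edges from each $v\in F^0$ into $E$, whose ranges can be chosen to depend only on $[q_v]$.*

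*Proof.* Each gap $q_v$ with $v\in F^0$ lies in $I$. Decompose it as in (3.3), and add edges $v\to w_i$ carrying $t_i$. This kills the gaps and creates no cycles. The vertex projections are nonzero and generate $A$ as an ideal.

By (3.2), for every vertex $v$ of the new graph, $p_vI$ is the closed span of the spaces $s_\mu I$, where $\mu$ runs from $v$ into $E$. Thus $p_vIp_w$ is the closed span of spaces $s_\mu Is_\nu^*$ with $r(\mu),r(\nu)\in E^0$. Since $E$ presents $I$, we get $p_vIp_w\subseteq X(v,w)$.

If $v$ or $w$ lies in $E$, then $p_vAp_w=p_vIp_w$. Otherwise $X(v,w)$ is dense in $p_vAp_w$ modulo $p_vIp_w$, because $F$ presents $A/I$. In both cases $X(v,w)=p_vAp_w$. ∎

## 4. Pure lifts

Call a row-finite graph $C$ **adhesive** if there are finitely supported functions $\beta_v:C^0\to\mathbb N=\{0,1,\dots\}$ with
$$\sum_{s(e)=v}\beta_{r(e)}\ge\beta_v+1_{\{v\}}\qquad(v\in C^0).$$
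This is a variant of right adhesiveness in [EKTW]. If every vertex has two loops, we can take $\beta_v=1_{\{v\}}$.

**Lemma 4.1 (lifting).** *Let $J$ be stable of real rank zero, with $V(J)$ separative, and let $I$ be an ideal of $J$. Let $(\bar p_v,\bar s_e)$ be an orthogonal system in $J/I$ on an adhesive graph. Suppose that every projection lifting some $\bar p_v$ dominates all projections of $I$. Then, for any projections $d_v\in I$, the system lifts to an orthogonal system with $d_v\precsim q_v$ for all $v$.*

*Proof.* We work with matrices over $J$. An "isometry $P\to Q$" means a partial isometry with initial projection $P$ and range under $Q$.

Choose orthogonal lifts $p_v^0$ of the $\bar p_v$. By (L), the row $\bar S_v=(\bar s_e)_{s(e)=v}$ lifts to a partial isometry from $\bigoplus_{s(e)=v}p^0_{r(e)}$ to $p_v^0$, whose kernel projection $k_v$ has entries in $I$. So $\bar S_v$ lifts to an isometry
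$$\bigoplus_{s(e)=v}p^0_{r(e)}\longrightarrow p_v^0\oplus k_v.\tag{4.1}$$
Choose $b_v\le p_v^0$ in $I$ with $[b_v]=\sum_w\beta_v(w)([k_w]+[d_w])$. Then
$$\sum_{s(e)=v}[b_{r(e)}]\ge[b_v]+[k_v]+[d_v].$$
Put $p_v=p_v^0-b_v$. Fix $v$, and set
$$c=b_v\oplus k_v,\qquad D=\Big(\bigoplus_{s(e)=v}p_{r(e)}\Big)\oplus d_v.$$
Restricting (4.1) gives an isometry $T:D\oplus c\to p_v\oplus c$ lifting $\bar S_v$. It remains to cancel $c$.

For a large projection $g\le D$ over $I$, the norm $\|cT(D-g)\|$ is small. So $T(D-g)$ is close to an isometry $T_0:D-g\to p_v$ that also lifts $\bar S_v$. Put $h=p_v-T_0T_0^*$. Close subprojections of $p_v\oplus c$ have equivalent complements. Hence
$$[g]+z+[c]=[h]+[c]\quad\text{for some }z\in V(J).$$

By (L), $D-g$ dominates a lift of some $\bar p_{r(e)}$, so it contains a copy of $c$. Add this copy to $g$, restrict $T_0$, and enlarge $h$ accordingly. The last equation persists, and now $[c]\le[g]$ and $[c]\le[h]$. Separativity gives $g\precsim h$.

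Adding an isometry $g\to h$ to $T_0$ gives an isometry $D\to p_v$ lifting $\bar S_v$. Its entries are the required $s_e$ and an embedding of $d_v$ under the gap. ∎

**Lemma 4.2 (purification).** *Let $A$ have real rank zero, and let $I$ be an ideal. Let $C$ be a row-finite strongly connected graph with (K) and at least one edge. Suppose that an orthogonal $C$-system in $A$ satisfies, for every $v$:*

*(i) $g\precsim p_v-g'$ for all projections $g,g'\in p_vIp_v$;*

*(ii) $p_vIp_v$ lies in the ideal generated by the gaps.*

*Then there is an $I$-pure orthogonal $C$-system that agrees with it modulo $I$ and has equivalent gaps.*

*Proof.* Replace $A$ by the hereditary subalgebra generated by the $p_v$, and $I$ by its intersection with that subalgebra. Purity for the smaller ideal implies purity for $I$, because $\|P_v^nx\|^2=\|P_v^n(p_vxx^*p_v)P_v^n\|$. So we may assume that $\sum p_v=1$ strictly.

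The formula $\lambda(x)=\sum_es_exs_e^*$ defines a \*-endomorphism of $\prod_vp_vAp_v\subseteq M(A)$. It satisfies $\lambda(x)s_e=s_ex$ and $p_v\lambda^n(1)=P_v^n$.

**Claim.** *Let $\xi\in p_vI$ and $\varepsilon>0$. There are an integer $m$ and a unitary $W\in1+I$ such that $\|\lambda^m(1)W\xi\|<\varepsilon$, and $W$ commutes up to $\varepsilon$ with a prescribed finite set of generators.*

*Step 1: almost central operators.* Fix $N\ge1$. Let $\Sigma$ be the finite set of vertices reachable from $v$ in at most $N$ steps. Choose projections $g_w\in p_wIp_w$ for $w\in\Sigma$, whose sum $g$ satisfies
$$\|\lambda^k(1-g)\xi\|<1/N\qquad(1\le k\le N).\tag{4.2}$$

There are closed paths $\omega_w$ based at $w\in\Sigma$, of length at least $2N$, such that
$$s_{\omega_w}^*s_\alpha s_{\omega_{w'}}=0\qquad(w,w'\in\Sigma,\ 1\le|\alpha|\le N).\tag{4.3}$$
To see this, note that each vertex emits uncountably many infinite paths. Choose paths $x_w$ starting at $w$ that are not eventually periodic and of which no two have a common tail. Then $x_w\ne\alpha x_{w'}$ for each of the finitely many relevant $\alpha$. Take long enough prefixes and extend them to closed paths.

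Let $u=(u_w)_{w\in\Sigma}$ be any family with $u_w\in p_wIp_w$ and $u_w^*u_w=g_w$. Put
$$t=\sum_ws_{\omega_w}u_w,\qquad Z(u)=\frac1{\sqrt N}\sum_{k=1}^N\lambda^k(t),\qquad a=1-\frac1N\sum_{k=1}^N\lambda^k(1).$$
We have $t^*t=g$. By (4.3), $t^*\lambda^k(t)=0$ for $1\le k\le N$. Hence $Z(u)^*Z(u)=N^{-1}\sum_k\lambda^k(g)$, and (4.2) gives
$$\|Z(u)\|\le1,\qquad\|Z(u)^*Z(u)\xi-(1-a)\xi\|<1/N.\tag{4.4}$$
Telescoping gives $[Z(u),s_e]=N^{-1/2}s_e(t-\lambda^N(t))$, and likewise for $Z(u)^*$. Similarly $\|[a,s_e]\|\le1/N$. All these operators commute with the $p_w$. Finally, $0\le a\le1-\lambda^N(1)$.

*Step 2: two choices of $u$.* By (ii), $g_w$ is dominated by a finite direct sum of gaps. There are infinitely many paths from $w$ to each vertex, so (3.1) gives $g_w\precsim p_w-P_w^n$ for large $n$. Choose $u_w$ implementing this, and put
$$\xi_0=a^{1/2}\xi,\qquad\zeta=Z(u)\xi.$$
Then
$$\lambda^m(1)(\xi_0+\zeta)=0\quad\text{for large }m.\tag{4.5}$$
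Also $\lambda^{2N}(1)\zeta=\zeta$ and $\lambda^N(1)\xi_0=0$. Hence $\zeta^*\xi_0=0$, and $\zeta^*s_\mu s_\nu^*\xi_0=0$ whenever $|\mu|\le N$.

Next use (i) to choose $u'_w$ with range under $p_w-g'_w$, for large $g'_w$. Put $\zeta'=Z(u')\xi$. For fixed $x\in I$, the product $\zeta'^*x$ is a finite sum of terms containing a factor $(u'_w)^*z$ with $z\in I$ fixed. It therefore tends to zero as the $g'_w$ increase. So we can arrange that
$$\|\zeta'^*yx\|<1/N\qquad\text{for }x\in\{\xi,\xi_0,\zeta\},$$
for the first $N$ elements $y$ in a fixed list of $1$ and the monomials $s_\mu s_\nu^*$.

*Step 3: two reflections.* Let $N$ vary, and regard $\xi_0,\zeta,\zeta'$ as elements of $I_\infty=\ell^\infty(I)/c_0(I)$. Let $\mathcal T$ be the unital C\*-algebra generated by the system, acting by constant sequences. For $y\in\mathcal T$, Steps 1 and 2 give
$$\zeta^*y\xi_0=\zeta'^*y\xi=\zeta'^*y\xi_0=\zeta'^*y\zeta=0,\qquad\xi_0^*y\xi=\xi^*y\xi_0,$$
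$$\zeta^*y\zeta=\zeta'^*y\zeta'=\xi^*y\xi-\xi_0^*y\xi_0.$$
Expanding shows that both pairs
$$(\eta,\eta')=(\xi,\ \xi_0+\zeta')\qquad\text{and}\qquad(\eta,\eta')=(\xi_0+\zeta',\ \xi_0+\zeta)$$
satisfy $(\eta+\eta')^*\mathcal T(\eta-\eta')=0$.

We now use a reflection argument like that in [KOS]. For either pair, put $\theta=\eta-\eta'$. Let $\mathcal D\subseteq I_\infty$ be the C\*-algebra generated by $\mathcal T\theta\theta^*\mathcal T$. It is an ideal in $C^*(\mathcal D,\mathcal T)$, and $\mathcal D(\eta+\eta')=0$.

Let $(h_j)$ be an approximate unit of $\mathcal D$ that is quasicentral for $\mathcal T$. The unitaries $e^{i\pi h_j}$ asymptotically commute with $\mathcal T$. They fix $\eta+\eta'$, and $e^{i\pi h_j}\theta\to-\theta$. Thus $e^{i\pi h_j}\eta\to\eta'$.

The product of two such unitaries, one for each pair, almost commutes with the prescribed generators and moves $\xi$ to within $\varepsilon/2$ of $\xi_0+\zeta$. Being a product of exponentials, it lifts to a sequence of unitaries in $1+I$. By (4.5), a late term of this sequence proves the Claim.

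*Step 4: iteration.* List pairs $(v_n,x_n)$ so that every pair of a vertex and an element of a fixed countable dense subset of $I$ occurs infinitely often. Hypotheses (i) and (ii) survive conjugation by unitaries in $1+I$.

At step $n$, apply the Claim to the current system and to $\xi=p_{v_n}x_n$. Replace each generator $y$ by $W^*yW$. With $\varepsilon$ small and the finite set large, we can ensure that:

* the first $n$ generators move by less than $2^{-n}$;
* the new system satisfies $\|P_{v_n}^{m_n}x_n\|<1/n$ for some $m_n$;
* the corresponding strict inequalities from earlier steps persist.

The generators converge in norm to an orthogonal system that agrees with the original modulo $I$. It satisfies $\|P_{v_n}^{m_n}x_n\|\le1/n$ for all $n$. Since $P_v^m$ decreases in $m$, it is $I$-pure. Each new gap is a norm limit of conjugates of the old gap, so is equivalent to it. ∎

**Proposition 4.3.** *Let $A$ be stable of real rank zero, with $V(A)$ separative, and let $\pi:A\to A/I$ be a quotient map. Let $\mathfrak p\supseteq I$ satisfy (P), and let $C$ be a graph as in (S1). Then every orthogonal $C$-system in $\pi(J_{\mathfrak p})$ with vertex projections outside $\pi(\mathfrak p)$ has an $I$-pure lift.*

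*Proof.* Since $C^0$ is infinite, we can choose projections $(d_v)_{v\in C^0}$ generating the ideal $I\cap J_{\mathfrak p}$. By Lemma 2.2, we may apply Lemma 4.1 to this ideal of $J_{\mathfrak p}$. The lift satisfies hypothesis (ii) of Lemma 4.2 by the choice of the $d_v$. It satisfies (i) by Lemma 2.2. ∎

## 5. Proof of Theorem A

### Necessity

Suppose that $A$ is graphic. A subquotient of $A$ is an extension of two real rank zero algebras. The algebra $C(\mathbb T)\otimes\mathbb K$ is not such an extension, since none of its nonzero ideals has real rank zero. So the graph of $A$ satisfies (K), and $A$ has real rank zero. This gives (a), and Lemma 2.1 gives (b).

### A normal form for the quotient

Call a vertex **transient** if it lies on no cycle. An **exit** is an edge leaving a cyclic component.

**Lemma 5.1.** *A stable graphic algebra $B$ of real rank zero has a presentation on a graph without sinks in which every cyclic component is as in (S1), and the exits have distinct, transient ranges.*

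*Proof.* Write $B=C^*(F)\otimes\mathbb K$, with $F$ row-finite and without sinks. For a cyclic component $C$, let $\widehat C$ consist of $C$, its exits, and their ranges regarded as sinks. Put $B_C=C^*(\widehat C)\otimes\mathbb K\subseteq B$.

The sinks generate an ideal $L_C$ of $B_C$, and they present it on a graph with no edges. The quotient is $C^*(C)\otimes\mathbb K$, so it has an orthogonal presentation on a graph $C'$ as in (S1).

Apply Lemma 2.1 and Proposition 4.3 to $B_C$ with $\mathfrak p=I=L_C$, and then apply Lemma 3.1. We obtain a presentation of $B_C$ on $C'$ and the old sinks, with the sink projections unchanged. Use (3.3) to adjoin the old vertices of $C$ as sources, with their old projections.

For all $C$ simultaneously, replace the edges of $F$ emitted from $C$ by this new piece. The resulting graph is row-finite and has no sinks. Its cyclic components are the $C'$, and all its gaps vanish.

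Every old generator $s_e$ lies in the new space $X(s(e),r(e))$. Hence $X(v,w)=p_vBp_w$ for old vertices $v,w$. For $v\in C'$, fullness of the old vertices in $B_C$ gives a finite sum $p_v=\sum x_ix_i^*$, where $w_i\in\widehat C^0$ and $x_i\in p_vB_Cp_{w_i}\subseteq X(v,w_i)$. So the equality holds for all vertices, and we have a presentation of $B$.

Finally, subdivide each exit $e$ by a new vertex carrying $p_{r(e)}$. ∎

### Sufficiency

Assume (a) and (b), and stabilize the extension. Then $A$ has real rank zero and $V(A)$ is separative. Let $\pi:A\to B$ be the quotient map. Stabilizing once more if necessary, fix an orthogonal presentation $(\bar p_v,\bar s_e)$ of $B$ on a graph $F$ as in Lemma 5.1.

Let $C$ be a cyclic component of $F$. The vertices that cannot reach $C$ form a saturated hereditary set. In the corresponding quotient of $B$, the component $C$ generates an essential purely infinite simple ideal. This determines a purely infinite point $\mathfrak p\supseteq I$ of $A$.

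The ideal $\pi(J_{\mathfrak p})$ contains the projection of a vertex that reaches $C$, and hence all $\bar p_c$ for $c\in C^0$. By Proposition 4.3, the $C$-system in $B$ has an $I$-pure lift. Fix one for every $C$, and call its vertices and edges **permanent**.

The rest of $F$ need not lift as it stands. We replace it by a graph built in stages, in the spirit of Brown's proof that extensions of AF algebras are AF.

**Labelled systems.** We construct systems in $A$ whose vertices $u$ have labels $\ell(u)\in F^0$. Each edge $h$ is labelled by an $F$-path $\ell(h)$ from $\ell(s(h))$ to $\ell(r(h))$, possibly of length zero. We require that
$$\pi(p_u)=\bar p_{\ell(u)},\qquad\pi(s_h)=\bar s_{\ell(h)}.$$
At each non-sink $u$, we also require that every infinite $F$-path from $\ell(u)$ begins with the label of exactly one edge out of $u$. This implies $q_u\in I$.

Let $H_0$ be $F$ with all edges out of transient vertices deleted, labelled in the obvious way. On the cyclic components use the permanent lifts. Lift each exit $e$ under the gap at $s(e)$ by (L), and set $p_{r(e)}=s_e^*s_e$. This is consistent because the exits have distinct transient ranges. Lift the remaining vertex projections arbitrarily.

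**Operations on sinks.** Each of the following adds finitely many vertices and edges, and leaves the existing $p_u$ and $s_h$ unchanged.

**(O1)** *Expand a sink $u$ with transient label.* For each edge $e$ out of $\ell(u)$, add an edge labelled $e$ from $u$ to a new sink. The lifts come from (L).

**(O2)** *Expand a sink $u$ with label $c$ in a cyclic component $C$.* Let $P=P_c^n$ be computed in the permanent $C$-system. Since $p_c-p_up_c\in I$, purity gives $n\ge1$ with $\|P-p_uP\|<1$. The polar part $w$ of $p_uP$ satisfies
$$w^*w=P,\qquad ww^*\le p_u,\qquad\pi(w)=\pi(P).$$
For each path $\mu$ in $C$ of length $n$ from $c$, add an edge labelled $\mu$ from $u$ to the permanent vertex $r(\mu)$, carrying $ws_\mu$. For each path $\mu e$ from $c$, with $\mu$ in $C$, $|\mu|<n$ and $e$ an exit, add an edge labelled $\mu e$ from $u$ to a new sink. Lift these latter edges under $p_u-ww^*$ by (L).

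**(O3)** *Merge sinks $u_1,\dots,u_k$ with the same label.* Add a new sink with that label, carrying $p=p_{u_1}-g$ for large $g\in p_{u_1}Ip_{u_1}$. Join $u_i$ to it by an edge with label of length zero, carrying the polar part of $p_{u_i}p$. For large $g$ this has initial projection $p$, since $p_{u_i}-p_{u_1}\in I$. We allow $k=1$; the gap at $u_1$ then becomes $g$.

Along a cycle, all labels lie in one component of $F$. An added edge that stays in one component leads either to a permanent vertex, or by (O3) to a newer vertex. So the operations create no cycles. This has the following consequence.

**(∗)** After finitely many operations, every infinite path eventually consists of permanent edges.

Moreover, **every such finite stage is $I$-pure**. By (3.2), purity holds at sinks, and at any vertex all of whose successors are pure. Since the permanent $C$-system is pure, (3.2) also gives purity on $C$ once it holds at the ranges of all exits of $C$. An impure vertex would therefore yield an infinite path with infinitely many nonpermanent edges, contradicting (∗).

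**The construction.** Write $F^0=\bigcup S_n$, where the $S_n$ increase and each is a finite union of components. Let $(x_j)$ be dense in $I$, and enumerate the vertices of $H_0$. We construct $H_n$ so that its sinks have distinct labels, all outside $S_n$. Starting from $H_{n-1}$, do the following.

1. Only finitely many sinks have labels in $S_n$. Expand them repeatedly until none remain. This terminates, because the new sinks have labels in strictly later components in the reachability order, and $S_n$ contains finitely many components.

2. Merge sinks with equal labels. Only finitely many sinks are involved, since those of $H_0$ have distinct labels.

3. Let $u$ range over the first $n$ vertices of $H_0$ and all vertices added so far, and let $j\le n$. By purity of the current stage, approximate each $p_ux_j$ within $1/(2n)$ by a finite sum $\sum s_\mu q_{r(\mu)}y_\mu$, with $s(\mu)=u$ and $y_\mu\in I$. Apply (O3) with $k=1$ and large $g$ at every sink occurring as some $r(\mu)$. Then $p_ux_j$ is within $1/n$ of such a sum in which no $r(\mu)$ is a sink.

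Let $H=\bigcup H_n$. It is row-finite, has no sinks, and satisfies (K). Gaps at non-sinks never change, so step 3 and (3.2) show that the $H$-system is $I$-pure.

**The image presents $B$.** Every vertex of $F$ occurs as a label, and all gaps lie in $I$. It remains to check the spanning condition.

Take $u,u'\in H^0$, and $F$-paths $\mu,\nu$ from $\ell(u),\ell(u')$ with the same range. Call an $F$-path $\gamma$ from $r(\mu)$ *good* if there are $H$-paths $\alpha_\gamma$ from $u$ and $\beta_\gamma$ from $u'$ that have the same range and have labels $\mu\gamma$ and $\nu\gamma$. We show that every infinite path $x$ from $r(\mu)$ has a good prefix.

Choose $n$ such that $u,u'\in H_n$ and $S_n$ contains all vertices of $\mu$ and $\nu$. Read $\mu x$ from $u$, and $\nu x$ from $u'$, along the labelled edges of $H_n$. Each walk is uniquely determined and stops only at a sink.

*Case 1: $x$ stays in $S_n$.* Neither walk meets a sink. By (∗), both eventually follow permanent edges. For a long enough prefix $\gamma$ of $x$, both arrive at the permanent vertex $r(\gamma)$, after reading $\mu\gamma$ and $\nu\gamma$ respectively. So $\gamma$ is good.

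*Case 2: $x$ leaves $S_n$.* Let $\gamma$ be its shortest prefix ending outside $S_n$. All vertices of an edge label, except possibly the last, lie in one component. So each walk reaches a vertex after reading exactly $\mu\gamma$, respectively $\nu\gamma$.

The first such vertex is entered by an edge that changes component. It is therefore not permanent, and was created as a sink. Its label is outside $S_n$, so only (O3) has been applied to it and its descendants. Both walks therefore continue, along labels of length zero, to the unique sink of $H_n$ labelled $r(\gamma)$. So $\gamma$ is good.

By König's lemma, the minimal good paths form a finite set, and $\bar p_{r(\mu)}=\sum_\gamma\bar s_\gamma\bar s_\gamma^*$ over this set. Hence
$$\bar s_\mu\bar s_\nu^*=\sum_\gamma\pi(s_{\alpha_\gamma}s_{\beta_\gamma}^*).$$
So the image of the $H$-system presents $B$. Lemma 3.1 now shows that $A$ is graphic. ∎

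## 6. Algebras with finitely many ideals

Let $A$ have finitely many ideals. For each primitive ideal $\mathfrak p$, primeness gives a smallest ideal $J\not\subseteq\mathfrak p$. It is local, with $J^-=J\cap\mathfrak p$, and $J/J^-$ is the unique nonzero simple ideal of $A/\mathfrak p$. Every local ideal $J$ arises this way, from a primitive ideal containing $J^-$ but not $J$. So condition (iii) of Theorem B says exactly that all purely infinite points satisfy (P).

**Proof of Theorem B.** A graph algebra with finitely many ideals satisfies (K). Its simple subquotients are graphic, so they are as in (ii). Lemma 2.1 gives (iii).

Conversely, conditions (i)–(iii) pass to ideals. Let $I$ be a maximal ideal of $A\ne0$. By induction on the number of ideals, $I$ is graphic. By (ii), [Dr] and (S1), so is $A/I$. Now apply Theorem A. ∎

For Theorem C we must also control the number of vertices.

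**Lemma 6.1.** *Let $A$ be stable of real rank zero, with finitely many ideals. Suppose that every simple subquotient is $\mathbb K$ or purely infinite. If $J$ is local, then every projection $p\in J\setminus J^-$ dominates every projection $g\in J^-$.*

*Proof.* Induct on the number of ideals of $J$. Every ideal is a sum of local ideals. By refinement, $g$ is a finite sum of projections, each in a local ideal $L\subseteq J^-$. Removing a subprojection in $J^-$ from $p$ leaves a projection outside $J^-$. So it suffices to treat $g\in L$.

Since $p$ is full in $J$, it has a subprojection $g_1\in L\setminus L^-$. Repeating with $p-g_1$, we get orthogonal subprojections $g_1,g_2,\dots$ of $p$ in $L\setminus L^-$.

In $L/L^-$, the image of $g$ is dominated by the image of some sum $g_1+\dots+g_n$. By (L), $g\precsim(g_1+\dots+g_n)\oplus k$ with $k\in L^-$. By induction, $k\precsim g_{n+1}$. Thus $g\precsim p$. ∎

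Call a row-finite graph with (K) **tailed** if the complement of some finite vertex set $\Sigma$ is a disjoint union of finitely many rays $t_1,t_2,\dots$. Here each $t_i$ must receive exactly one edge, coming from $t_{i-1}$, where $t_0\in\Sigma$. We may always enlarge $\Sigma$ by initial segments of the rays. The desingularization [DT] of a graph with (K) and finitely many vertices is tailed.

**Lemma 6.2.** *If $E$ is tailed, then $C^*(E)$ is stably isomorphic to a unital graph algebra.*

*Proof.* We reverse the desingularization. Enlarge $\Sigma$ so that the rays have distinct base points $t_0$, and so that each sequence $t_0,t_1,\dots$ emits either no edges or infinitely many edges off its ray.

Let $E'$ have vertex set $\Sigma$. Its edges are the paths of positive length from $\Sigma$ to $\Sigma$ with no interior vertex in $\Sigma$. Then $E'$ satisfies (K), and each $t_0$ is a sink or an infinite emitter. So these paths form a Cuntz–Krieger $E'$-family in the full corner cut out by $\sum_{v\in\Sigma}p_v$.

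This family generates the corner. Indeed, a monomial in the corner whose paths end at $t_i$ has the form $s_\mu s_\tau s_\tau^*s_\nu^*$, where $\tau$ is the ray segment from $t_0$ to $t_i$. The projection $s_\tau s_\tau^*$ equals $p_{t_0}$ minus finitely many range projections of edges of $E'$. ∎

**Proof of Theorem C.** Suppose first that $A$ is a unital graph algebra with finitely many ideals. It has real rank zero and is stably isomorphic to the algebra of a tailed graph. The subgraph on a difference of saturated hereditary sets is again tailed. By Lemma 6.2, each simple subquotient is stably isomorphic to a simple unital graph algebra. Such an algebra is a matrix algebra or a Kirchberg algebra with the stated K-theory [EKTW, §§3, 6].

For the converse we use the theorem of Arklint, Gabe and Ruiz [AGR]: a C\*-algebra with an approximate unit of projections that is stably isomorphic to a unital graph algebra is itself a graph algebra. By Lemma 6.2, it suffices to prove the following.

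*A stable algebra $A$ of real rank zero, with finitely many ideals and simple subquotients as in Theorem C, has a tailed presentation.*

Induct on the number of ideals. Let $I$ be a maximal ideal, with a tailed presentation. Let $J$ be the smallest ideal not contained in $I$, so that $J^-=J\cap I$. Since $I$ and $A/I$ are graphic, $V(A)$ is separative.

We will find an $I$-pure system on a tailed graph without sinks that presents $A/I$ modulo $I$ and has only finitely many gap classes. The edges added in Lemma 3.1 can then be chosen to end in a finite set, so the glued graph is tailed.

*Case 1: $A/I\cong\mathbb K$.* Lift a minimal projection to $p\in J$. By Lemma 6.1, $g\precsim p-g$ for every projection $g\in pIp$. So $pIp$ is stable by the Hjelmborg–Rørdam criterion [HR, Theorem 3.3].

Having finitely many ideals, $pIp$ contains a full projection $f$, so $pIp\cong fIf\otimes\mathbb K$. Thus it has an approximate unit $f_1+\dots+f_i$, where the $f_i$ are orthogonal and equivalent (and zero if $pIp=0$).

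On the ray $0\to1\to\cdots$, put $p_i=p-(f_1+\dots+f_i)$, and let the edge $i\to i+1$ carry $p_{i+1}$. This system has the required properties.

*Case 2: $A/I$ is a Kirchberg algebra.* Present $A/I$ on the desingularization $C$ of a graph from (S2). Then $C$ is tailed and strongly connected. It is also adhesive. Take $\beta_v=1_{\{v\}}$ at the originally regular vertices, and along each tail take
$$\beta_{t_0}=0,\qquad\beta_{t_{i+1}}=\beta_{t_i}+1_{\{t_i\}}.$$

Let $f$ be a full projection in $J^-$. By Lemmas 6.1 and 4.1, there is a lift in $J$ with $f\precsim q_v$ for all $v$.

Now go down each tail in order. Write $q_{t_i}=f_i+z_i$ with $f_i\sim f$. Add an orthogonal copy of $z_i$ to $p_{t_{i+1}}$, and extend the unique edge into $t_{i+1}$ by the partial isometry from this copy onto $z_i$. This changes nothing modulo $I$. It moves $z_i$ from the gap at $t_i$ to the gap at $t_{i+1}$.

In the resulting system, all tail gaps are equivalent to $f$. Make it orthogonal in $A\otimes\mathbb K\cong A$. Hypothesis (i) of Lemma 4.2 holds by Lemma 6.1, and (ii) holds because $f$ is full in $J^-$. That lemma gives the required system. ∎

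**Proof of the Corollary.** The algebra $A$ has finitely many ideals. Each of its simple subquotients is a subquotient of the ideal or of the quotient, so is as in Theorem C. Thus $A$ is a graph algebra exactly when it has real rank zero. This holds exactly when the exponential map vanishes. ∎

## 7. Proof of Theorem D

Necessity follows from §2, Theorem B and the six-term sequence.

For sufficiency we realize the data by a row-finite graph with (K) and no sinks, by induction on the number of order-ideals. The empty graph realizes $V=0$.

**Reduction to a local order-ideal.** By refinement, the order-ideals of $V$ form a distributive lattice under sum and intersection. Let $V'$ be a maximal proper order-ideal, and let $N$ be minimal among those not contained in $V'$. Then $N$ is local, $N^-=N\cap V'$ and $V=N+V'$. Every other local order-ideal lies in $V'$.

Realize $V'$ and its data by a graph $E$. Let $E'$ be the subgraph on the saturated hereditary set corresponding to $N^-$. We will attach a graph $F$ without sinks to $E'$, by edges from $F$ to $E'$. The resulting graph $G$ will have
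$$\widetilde N:=V(C^*(G))\cong N,$$
by an isomorphism that extends the identity on $N^-$, and its index map will be $\delta_N$.

This suffices. In a refinement monoid, the sum of two order-ideals is their pushout over their intersection. Indeed, refining an equation $a_1+a_2=b_1+b_2$ puts the two cross terms in the intersection. Hence both $V$ and $V(C^*(G\cup E))$ are the pushout of $N$ and $V'$ over $N^-$, and $G\cup E$ realizes all the data.

**Case 1: $\operatorname{Gr}(N)^+=\operatorname{Gr}(N)$.** The elements of $N\setminus N^-$ are full, so they inject into $\operatorname{Gr}(N)$. They also exhaust it: if $a$ is full and $x\in\operatorname{Gr}(N)$, then $x=a+(x-a)$, and $x-a$ is represented in $N$. Thus
$$N=N^-\sqcup\operatorname{Gr}(N),\tag{7.1}$$
with addition determined by the map $N^-\to\operatorname{Gr}(N)$.

Let $Q$ be the cokernel of $\operatorname{Gr}(N^-)\to\operatorname{Gr}(N)$. By [EKTW, Proposition 3.3], there is a graph $F$ as in (S1) with $K_0=Q$ and $K_1=\Phi_N$. Put $\Psi=K_1(C^*(E'))$. We have an exact sequence
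$$0\to\Psi\to\Psi\oplus\ker\delta_N\to\Phi_N\xrightarrow{\delta_N}\operatorname{Gr}(N^-)\to\operatorname{Gr}(N)\to Q\to0,$$
whose first three groups are free.

We apply [EKTW, Propositions 2.4, 4.3 and 4.7]. When each vertex of $F$ has two loops, they realize any such sequence as the six-term sequence of a row-finite graph $G$ obtained by adding edges from $F$ to $E'$. The identifications for $E'$ and $F$ are preserved. The matrix of new edges can be chosen to dominate any given matrix that has finitely many nonzero entries for each vertex of $F$.

So we may arrange that each vertex of $F$ emits to every vertex in a finite set generating $N^-$ as an order-ideal. Each vertex projection of $F$ is then full and properly infinite in $C^*(G)$. Thus $\widetilde N$ is local, $\widetilde N^-=N^-$, and $\operatorname{Gr}(\widetilde N)^+=\operatorname{Gr}(\widetilde N)$. Applying (7.1) to both monoids gives $\widetilde N\cong N$.

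**Case 2: $\Phi_N=0$ and $N/N^-=D^+$ for a dimension group $D$.** The group $D$ is countable and simple. Write $\bar a$ for the image in $D^+$ of $a\in N$. We need two consequences of refinement.

(α) *Any decomposition $\bar a=\bar a_1+\dots+\bar a_k$ with $k\ge1$ lifts to a decomposition of $a$.*

To see this, choose lifts $a_i$ and refine an equation $a+c=\sum a_i+d$ with $c,d\in N^-$. Absorb the part of $a$ under $d$ into the first summand.

(β) *Finitely many lifts $a_i$ of one nonzero element of $D^+$ can be written as $a_i=x+y_i$, with each $y_i$ a full element of $N^-$.*

Refining $a_1+c=a_2+d$ gives a common summand of $a_1$ and $a_2$ with complements in $N^-$. Induction handles finitely many lifts. The common summand is full in $N$, so it has a summand in $L\setminus L^-$ for any local $L\subseteq N^-$. Removing one such summand for each $L$ in turn makes the complements full in $N^-$.

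By [EHS], $D^+$ is the monoid of a Bratteli diagram $F$ with finite levels and no sinks. Let $\bar x_v\ne0$ be the vertex classes. Enumerate $N\setminus N^-$ as $a_1,a_2,\dots$. Choose levels $1<n_1<n_2<\cdots$ such that $\bar a_j$ is a sum of vertex classes at level $n_j$.

We choose lifts $x_v$ level by level, arbitrarily at level 1. Given those at level $n$, use (α) to decompose each $x_v$ along its outgoing edges. If $n+1=n_j$, also decompose $a_j$ into lifts of vertex classes at that level. For each vertex $w$ at level $n+1$, apply (β) to the lifts of $\bar x_w$ just obtained, and let $x_w$ be the common summand. If there are none, take any lift. We get
$$x_v=\sum_{s(e)=v}x_{r(e)}+y_v,\qquad y_v\text{ full in }N^-.$$
Moreover, the $x_v$ and $N^-$ generate $N$.

Write each $y_v$ as a sum of vertex classes of $E'$, and add the corresponding edges from $v$ to form $G$. The presentation of the graph monoid gives a surjection $\varphi:\widetilde N\to N$. It is the identity on $N^-$, and it induces the identity on the quotient $D^+$.

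By (1), $\operatorname{Gr}(N^-)\to\operatorname{Gr}(N)$ is injective. The sequence $\operatorname{Gr}(N^-)\to\operatorname{Gr}(\widetilde N)\to D$ is exact. Together these show that $\operatorname{Gr}(\varphi)$ is injective.

Every element of $\widetilde N\setminus N^-$ is full, because $D$ is simple and the $y_v$ are full in $N^-$. By separativity, these elements inject into $\operatorname{Gr}(\widetilde N)$. So $\varphi$ is an isomorphism. Since $K_1(C^*(F))=0$, the index map is also as required.

**The unital statement.** The extra conditions are necessary by Theorem C. Conversely, suppose they hold. Let $C^*(E)$ realize the data, and let $p\in C^*(E)\otimes\mathbb K$ represent a given order-unit of $V$. The full corner cut out by $p$ has the same invariant, and Theorem C shows that it is a graph algebra. ∎
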